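\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{assertion}{Statement}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Sg}{\operatorname{Sg}}

\begin{document}

\begin{frontmatter}

\title{Almost topological algebras and separation axioms in varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All $T_0$ topological algebras of a variety are Hausdorff if and only if the variety is congruence modular and $k$-permutable for some $k$. This proves the converse of a theorem of Kearnes and Sequeira. The same varieties are obtained if $T_0$ is replaced by $T_1$, or if joint continuity is replaced by separate continuity and closedness of the fibres of polynomials. A variety is congruence modular if and only if its $2$-step Hausdorff topological algebras are Hausdorff. All $T_0$ topological algebras of a variety are regular if and only if their open subalgebras are closed, and this property is described by identities.
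\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

An algebraic structure can improve the separation properties of a topology. The classical example is that a $T_0$ topological group is Hausdorff and regular. A variety $\cV$ of algebras is said to satisfy
\begin{itemize}
\item $T_0\Rightarrow T_1$ if every $T_0$ topological algebra in $\cV$ is a $T_1$ space;
\item $T_0\Rightarrow T_2$ if every $T_0$ topological algebra in $\cV$ is Hausdorff;
\item $T_0\Rightarrow T_3$ if every $T_0$ topological algebra in $\cV$ is regular.
\end{itemize}
By results of Gumm \cite{Gumm1984} and Coleman \cite{Coleman1996,Coleman1997}, the first implication holds exactly in the varieties that are $k$-permutable for some $k$. In this article we describe the varieties that satisfy the other two.

Taylor \cite{Taylor1977} proved $T_0\Rightarrow T_2$ for varieties with a Mal'tsev term, and Gumm \cite{Gumm1984} proved it for $3$-permutable varieties. Coleman \cite{Coleman1996,Coleman1997} showed that $4$-permutability is not enough. Bentz \cite{Bentz1999} obtained the implication for $k$-permutable varieties with a majority term. Kearnes and Sequeira \cite{KS2002} found a common generalization of these positive results: $T_0\Rightarrow T_2$ holds in every congruence modular $k$-permutable variety. They also showed that the implication is equivalent to some Mal'tsev condition. It remained open whether congruence modularity is necessary. Bentz \cite{Bentz2006} proved that it is necessary within a special class of varieties.

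We prove that it is always necessary. Thus \emph{a variety satisfies $T_0\Rightarrow T_2$ if and only if it is congruence modular and $k$-permutable for some $k$} (Theorem~\ref{t:main}). Every other variety contains a first countable $T_1$ topological algebra in which a sequence has two limits. In particular, the formally weaker implication $T_1\Rightarrow T_2$ defines the same varieties. Each of the two algebraic conditions also has its own description in terms of $T_1$ algebras (Theorems~\ref{t:mod} and~\ref{t:perm}).

Reznichenko \cite{Reznichenko2023} showed that in several theorems on $T_1$ groups joint continuity of multiplication can be replaced by separate continuity and closedness of the set $\{(x,y):xy=e\}$ in $G^2$. The $T_1$ groups with these properties are his almost paratopological $T_1$ groups. We apply the condition of closed fibres to the polynomials of an arbitrary algebra. In Section~\ref{sec:ata} we check that the theorem of Kearnes and Sequeira needs only this condition and separate continuity. In Section~\ref{sec:seq} we show that a similar algebraic condition, imposed along a single sequence, produces a $T_1$ topology with jointly continuous operations. The search for a non-Hausdorff algebra then becomes a calculation with congruences.

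The implication $T_0\Rightarrow T_3$ is known for protomodular varieties (Borceux and Clementino \cite{BC2006}). We prove that it holds in a variety if and only if open subalgebras of its $T_0$ topological algebras are closed, and that this is equivalent to an iterated form of the protomodular identities (Theorem~\ref{t:reg}).

\section{Definitions and notation}\label{sec:defs}

Algebras are nonempty and their operations are finitary. The signature may have any cardinality. The subalgebra generated by a set $M$ is denoted by $\Sg M$. A \emph{polynomial} of an algebra $A$ \emph{with coefficients in} $M\subset A$ is a mapping
\[
p:A^r\to A,\quad (x_1,\dots,x_r)\mapsto t(c_1,\dots,c_m,x_1,\dots,x_r),
\]
where $t$ is a term and $c_1,\dots,c_m\in M$. If $M$ is not specified, then $M=A$. A binary relation on $A$ is \emph{compatible} if it is a subalgebra of $A^2$.

A \emph{topological algebra} is an algebra with a topology in which all operations are jointly continuous. No separation axiom is assumed unless it is stated. Regular spaces are $T_1$.

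For a point $a$ of a space $X$ put
\[
E_0(a)=X,\qquad E_{j+1}(a)=\bigcap\bigl\{\cl{U\cap E_j(a)} : U \text{ is open and } a\in U\bigr\}.
\]
Following Coleman, we call $X$ \emph{$j$-step Hausdorff}, where $j\ge1$, if $E_j(a)=\{a\}$ for all $a\in X$; see \cite{Coleman1997,KS2002}. The $1$-step Hausdorff spaces are the Hausdorff spaces.

\begin{assertion}\label{a:E}
Let $X$ be a space and $a\in X$.
\begin{enumerate}
\item The sets $E_j(a)$ are closed, contain $a$ and decrease with $j$. In particular, $j$-step Hausdorff spaces are $T_1$.
\item A point $b$ belongs to $E_{j+1}(a)$ if and only if $(a,b)$ belongs to the closure of $\{(z,z):z\in E_j(a)\}$ in $X^2$.
\item If $f:X\to X$ is continuous and $f(a)=a$, then $f(E_j(a))\subset E_j(a)$ for all $j$.
\end{enumerate}
\end{assertion}
\begin{proof}
Item (1) follows by induction on $j$. Both conditions in (2) say that $U\cap V\cap E_j(a)\neq\varnothing$ for all neighborhoods $U$ of $a$ and $V$ of $b$. Item (3) follows from (2) by induction, since $f\times f$ is continuous.
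\end{proof}

\subsection{Theorems of Hagemann--Mitschke, Day and Gumm}

Let $k\ge2$. A variety is \emph{$k$-permutable} if $\alpha\circ\beta\circ\alpha\circ\cdots=\beta\circ\alpha\circ\beta\circ\cdots$, with $k$ factors on each side, for any two congruences of any of its algebras. It is \emph{congruence modular} if the congruence lattices of its algebras are modular. We use three classical results.

\begin{theorem}[Hagemann and Mitschke \cite{HM1973}]\label{t:HM}
A variety is $k$-permutable if and only if it has ternary terms $h_1,\dots,h_{k-1}$ satisfying the identities
\begin{gather*}
h_1(x,y,y)=x,\qquad h_{k-1}(x,x,y)=y,\\
h_i(x,x,y)=h_{i+1}(x,y,y)\quad\text{for }1\le i<k-1.
\end{gather*}
\end{theorem}

\begin{theorem}[Gumm \cite{Gumm1981}]\label{t:Gumm}
A congruence modular variety has ternary terms $g_0,\dots,g_n$, $n\ge1$, satisfying the identities
\begin{align*}
g_0(x,z,z)&=x, & & g_n(x,y,z)=z,\\
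g_i(x,y,x)&=x & &\text{for }1\le i\le n,\\
g_i(x,x,z)&=g_{i+1}(x,x,z) & &\text{for even }i<n,\\
g_i(x,z,z)&=g_{i+1}(x,z,z) & &\text{for odd }i<n.
\end{align*}
\end{theorem}

\begin{theorem}[Day \cite{Day1969}, see also Gumm \cite{Gumm1983}]\label{t:Day}
A variety that is not congruence modular contains an algebra $C$ with congruences $\alpha,\beta,\gamma$ and elements $a_0,a_1,b_0,b_1$ such that $\alpha\cap\beta\subset\gamma\subset\beta$ and
\[
(a_0,a_1),(b_0,b_1)\in\alpha,\qquad (a_1,b_1)\in\gamma,\qquad (a_0,b_0)\in\beta\setminus\gamma.
\]
\end{theorem}

In Gumm's terminology, Theorem~\ref{t:Day} says that the Shifting Lemma fails in every nonmodular variety. The next consequence of Theorem~\ref{t:HM} is also well known.

\begin{assertion}\label{a:order}
If a variety $\cV$ is not $k$-permutable for any $k$, then some $C\in\cV$ has a compatible partial order and elements $a_0<a_1$.
\end{assertion}
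\begin{proof}
In the free algebra of $\cV$ on $x,y$, the pairs $(t(x,x,y),t(x,y,y))$, where $t$ is a ternary term, form a reflexive compatible relation. Its transitive closure $\preceq$ is a compatible preorder with $x\preceq y$. A chain of such pairs leading from $y$ to $x$, read backwards, would give terms as in Theorem~\ref{t:HM}. So $y\not\preceq x$. Let $C$ be the quotient by the congruence ${\preceq}\cap{\succeq}$.
\end{proof}

\section{Almost topological algebras}\label{sec:ata}

\begin{definition}
An algebra $X$ with a topology is \emph{almost topological} if its unary polynomials are continuous and the set
\[
\{(x,y)\in X^2:p(x,y)=c\}
\]
is closed in $X^2$ for every binary polynomial $p$ and every $c\in X$.
\end{definition}

Every $T_1$ topological algebra is almost topological. Taking $p(x,y)=x$, we see that every almost topological algebra is $T_1$. A group that is almost topological is almost paratopological by \cite[Section 4]{Reznichenko2023}.

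\begin{example}
Call a subset of the group $\mathbb R^2$ open if its intersection with every line is open in that line. The maps $x\mapsto nx+c$, $n\in\mathbb Z$, are continuous, and the topology is finer than the Euclidean one. So the group is almost topological. The complement of $\{(t,t^2):t>0\}$ is an open neighborhood of $0$, while $V+V$ contains a Euclidean neighborhood of $0$ for every neighborhood $V$ of $0$. So addition is not jointly continuous.
\end{example}

For topological algebras the two propositions of this section go back to Coleman \cite{Coleman1997} and to Kearnes and Sequeira \cite{KS2002}, who also found the sharp number of steps in the first one. We give proofs in which closed fibres take the place of joint continuity.

\begin{proposition}\label{p:perm}
Let $X$ be an almost topological algebra in a $k$-permutable variety. Then $X$ is $(k-1)$-step Hausdorff.
\end{proposition}
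\begin{proof}
Fix $a\in X$ and take the terms from Theorem~\ref{t:HM}. We show by induction on $j=1,\dots,k-1$ that
\[
h_j(a,a,b)=a\quad\text{for all }b\in E_j(a).
\]
If $z\in E_{j-1}(a)$, then $h_j(a,z,z)=a$. Indeed, for $j=1$ this is an identity, and for $j>1$ we have $h_j(a,z,z)=h_{j-1}(a,a,z)=a$. So the closed set $\{(x,y):h_j(a,x,y)=a\}$ contains $(z,z)$ for all $z\in E_{j-1}(a)$. By Statement~\ref{a:E}(2), it contains $(a,b)$ for all $b\in E_j(a)$. This completes the induction.

For $b\in E_{k-1}(a)$ we now get $b=h_{k-1}(a,a,b)=a$.
\end{proof}

\begin{proposition}\label{p:mod}
Let $X$ be an almost topological algebra in a congruence modular variety. If $X$ is $j$-step Hausdorff for some $j$, then $X$ is Hausdorff.
\end{proposition}
\begin{proof}
Let $a\in X$, $j\ge1$ and $E_{j+1}(a)=\{a\}$. It is enough to show that $E_j(a)=\{a\}$. Let $b\in E_j(a)$. Then $b\in E_1(a)$, so $(a,b)$ lies in the closure of the diagonal of $X^2$. Take the terms from Theorem~\ref{t:Gumm} and consider the continuous mappings
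\[
f_i:X\to X,\quad z\mapsto g_i(a,z,b).
\]

\begin{claim}
Let $1\le i\le n$. If one of the points $f_i(a)$, $f_i(b)$ equals $a$, then so does the other.
\end{claim}
\begin{proof}
For each $z\in X$ the continuous mapping $w\mapsto g_i(a,z,w)$ fixes $a$. By Statement~\ref{a:E}(3), $f_i(z)\in E_j(a)$. So $f_i\times f_i$ maps the diagonal of $X^2$ into $\{(z,z):z\in E_j(a)\}$. The closure of the latter set therefore contains $(f_i(a),f_i(b))$ and $(f_i(b),f_i(a))$. If one of the two points is $a$, then the other lies in $E_{j+1}(a)=\{a\}$ by Statement~\ref{a:E}(2).
\end{proof}

The closed set $\{(x,y):g_0(a,x,y)=a\}$ contains the diagonal, and hence it contains $(a,b)$. Thus $f_1(a)=g_0(a,a,b)=a$. For each $i<n$ the mappings $f_i$ and $f_{i+1}$ agree at $a$ or at $b$. By the claim and induction, $f_i(a)=f_i(b)=a$ for $i=1,\dots,n$. Since $f_n(a)=b$, we get $b=a$.
\end{proof}

\section{Sequences with several limits}\label{sec:seq}

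Suppose that a sequence $(z_n)_{n\in\omega}$ in an algebra converges to each of the points $l_1,\dots,l_r$, and that a polynomial $p$ has closed fibres. If $p(z_n,\dots,z_n)=c$ for infinitely many $n$, then $p(l_1,\dots,l_r)=c$. The following condition draws the same conclusion from a single sufficiently late member of the sequence. It does not involve a topology.

Let an algebra $A$ be the union of subalgebras $A_0\subset A_1\subset\cdots$, let $z_n\in A_{n+1}$ for $n\in\omega$, and let $L\subset A$.
\begin{enumerate}
\item[$\mathrm{(C)}$] If $n\in\omega$, $p$ is an $r$-ary polynomial with coefficients in $A_n$, and $p(z_n,\dots,z_n)\in A_n$, then
\[
p(l_1,\dots,l_r)=p(z_n,\dots,z_n)\quad\text{for all }l_1,\dots,l_r\in L\cap A_n.
\]
\end{enumerate}

The neighborhoods in the next proof resemble those used for group topologies determined by sequences \cite{PZ1999}.

\begin{proposition}\label{p:top}
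If $\mathrm{(C)}$ holds, then $A$ has a first countable $T_1$ topology in which it is a topological algebra and $(z_n)_{n\in\omega}$ converges to every point of $L$.
\end{proposition}
\begin{proof}
Let $R_n$ be the subalgebra of $A_n\times A_{n+1}$ generated by the pairs $(c,c)$ with $c\in A_n$ and the pairs $(l,z_n)$ with $l\in L\cap A_n$. Its elements have the form
\[
\bigl(p(l_1,\dots,l_r),\,p(z_n,\dots,z_n)\bigr),
\]
where $p$ has coefficients in $A_n$ and $l_1,\dots,l_r\in L\cap A_n$. By $\mathrm{(C)}$,
\begin{equation}\label{eq:step}
\text{if }(c,d)\in R_n\text{ and }d\in A_n,\text{ then }c=d.
\end{equation}

An \emph{$n$-chain} is a sequence $c_n,c_{n+1},\dots,c_m$, where $m\ge n$, such that $c_n\in A_n$ and $(c_i,c_{i+1})\in R_i$ for $n\le i<m$. Note that $c_m\in A_m$, so a chain can be prolonged by repeating its last member. For $c\in A_n$, let $U_n(c)$ be the set of last members of all $n$-chains that start at $c$. These sets have the following properties.
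\begin{enumerate}
\item[(a)] $c\in U_{n+1}(c)\subset U_n(c)$.
\item[(b)] If $d\in U_n(c)$, then $d\in A_m$ and $U_m(d)\subset U_n(c)$ for some $m$.
\item[(c)] If $f$ is an $r$-ary operation of $A$ and $c^1,\dots,c^r\in A_n$, then
\[
f\bigl(U_n(c^1)\times\dots\times U_n(c^r)\bigr)\subset U_n\bigl(f(c^1,\dots,c^r)\bigr).
\]
\item[(d)] $U_n(c)\cap A_n=\{c\}$.
\end{enumerate}
Property (a) holds because $(c,c)\in R_n$. For (b), take an $n$-chain $c=c_n,\dots,c_m=d$ and continue it by any $m$-chain that starts at $d$. For (c), prolong the $r$ given chains to a common length and apply $f$ to their members with equal indices. The result is an $n$-chain, since each $R_i$ is a subalgebra. For (d), let $c=c_n,\dots,c_m$ be an $n$-chain with $c_m\in A_n$. If $m>n$, then $c_m\in A_{m-1}$, and $c_{m-1}=c_m$ by \eqref{eq:step}. Induction on $m$ gives $c_m=c$.

By (a) and (b), the sets $U_n(c)$ form a base of a topology, and for fixed $c$ they form a base at $c$. Any finite subset of $A$ lies in $A_n$ for all large $n$. Hence (c) shows that the operations are jointly continuous, and (d) shows that $A$ is $T_1$. Finally, if $l\in L\cap A_n$ and $m\ge n$, then $(l,z_m)\in R_m$, so $z_m\in U_m(l)\subset U_n(l)$.
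\end{proof}

In the rest of this section $D=\{0,1\}^\omega$. A function on $D$ \emph{does not depend on $s(n)$} if it takes equal values at any two points that differ only in the $n$th coordinate.

\subsection{Varieties that are not congruence modular}

\begin{proposition}\label{p:nonmod}
If a variety $\cV$ is not congruence modular, then it contains a first countable $2$-step Hausdorff topological algebra in which some sequence has two distinct limits.
\end{proposition}
\begin{proof}
Take $C$, $\alpha,\beta,\gamma$ and $a_0,a_1,b_0,b_1$ from Theorem~\ref{t:Day}. Put
\[
B=(C/\beta)^D\times C/\gamma\in\cV,
\]
and let $\pi:B\to(C/\beta)^D$ be the projection. Write $\mathbf 1=(1,1,\dots)\in D$. The formula
\[
[\varphi]=\bigl(s\mapsto\varphi(s)/\beta,\ \varphi(\mathbf 1)/\gamma\bigr)
\]
defines a homomorphism $C^D\to B$. Put
\[
a=[s\mapsto a_0],\qquad b=[s\mapsto b_0],\qquad z_n=[s\mapsto a_{s(n)}]=[s\mapsto b_{s(n)}].
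\]
The two expressions for $z_n$ agree because $(a_0,b_0)\in\beta$ and $(a_1,b_1)\in\gamma\subset\beta$. We have $a\neq b$ because $(a_0,b_0)\notin\gamma$. Let
\[
A_n=\Sg\{a,b,z_0,\dots,z_{n-1}\},\qquad A=\bigcup_{n\in\omega}A_n,\qquad L=\{a,b\}.
\]
If $c\in A_n$, then $\pi(c)$ depends only on $s(0),\dots,s(n-1)$.

\begin{claim}
Let $p$ be a binary polynomial with coefficients in $A_n$. If $\pi(p(z_n,z_n))$ does not depend on $s(n)$, then $p(a,b)=p(z_n,z_n)$.
\end{claim}
\begin{proof}
Choose a term $t$ with $p(x,y)=t(a,b,z_0,\dots,z_{n-1},x,y)$. For $s\in D$ define a polynomial of $C$ by
\[
p_s(x,y)=t(a_0,b_0,a_{s(0)},\dots,a_{s(n-1)},x,y).
\]
Using both expressions for $z_n$, we get
\begin{equation}\label{eq:values}
p(a,b)=[s\mapsto p_s(a_0,b_0)],\qquad
p(z_n,z_n)=[s\mapsto p_s(a_{s(n)},b_{s(n)})].
\end{equation}
The polynomial $p_s$ does not change when $s(n)$ is changed. So the hypothesis says that, for every $s\in D$, the pair
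\[
\bigl(p_s(a_0,b_0),\,p_s(a_1,b_1)\bigr)
\]
belongs to $\beta$. This pair also belongs to $\alpha$, since $(a_0,a_1),(b_0,b_1)\in\alpha$. Hence it belongs to $\gamma$. Thus the values of the two functions in \eqref{eq:values} are congruent modulo $\gamma$, and so modulo $\beta$, at every point of $D$. It follows that $p(a,b)=p(z_n,z_n)$.
\end{proof}

Since $L=\{a,b\}$, identification of variables reduces $\mathrm{(C)}$ to the case $r=2$, $l_1=a$, $l_2=b$. So the claim implies $\mathrm{(C)}$. Give $A$ the topology constructed in Proposition~\ref{p:top}. Then $A$ is a first countable $T_1$ topological algebra and $(z_n)_{n\in\omega}$ converges to both $a$ and $b$.

It remains to check that $E_2(c)=\{c\}$ for $c\in A$. We keep the notation of the proof of Proposition~\ref{p:top}. Every pair in $R_i$ has the form $(p(a,b),p(z_i,z_i))$, where $p$ has coefficients in $A_i$.

Let $c,c'\in A_n$ and $\pi(c)\neq\pi(c')$. These two functions differ at some $s\in D$ such that $s(i)=0$ for all $i\ge n$. For $i\ge n$, the functions $\pi(a)$, $\pi(b)$ and $\pi(z_i)$ agree at $s$. So the mapping $d\mapsto\pi(d)(s)$ is constant along every $n$-chain, and $U_n(c)\cap U_n(c')=\varnothing$. We conclude that $\pi$ is constant on $E_1(c)$.

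Now let $c=c_n,\dots,c_m$ be an $n$-chain with $\pi(c_m)=\pi(c)$. If $m>n$, then $\pi(c_m)$ does not depend on $s(m-1)$, and $c_{m-1}=c_m$ by the claim. Induction on $m$ gives $c_m=c$. Therefore $U_n(c)\cap E_1(c)=\{c\}$, and $E_2(c)=\cl{\{c\}}=\{c\}$.
\end{proof}

\subsection{Varieties that are not $k$-permutable}

\begin{proposition}\label{p:nonperm}
If a variety $\cV$ is not $k$-permutable for any $k$, then it contains a first countable $T_1$ topological algebra that has an infinite subspace with the cofinite topology.
\end{proposition}
\begin{proof}
Take $C$ and $a_0<a_1$ from Statement~\ref{a:order}. The pointwise order on $C^D$ is compatible, so all polynomials of $C^D$ are monotone. Define $a,b,z_n\in C^D$ by
\[
a(s)=a_0,\qquad b(s)=a_1,\qquad z_n(s)=a_{s(n)},
\]
and put
\[
A_n=\Sg\{a,b,z_0,\dots,z_{n-1}\},\qquad A=\bigcup_{n\in\omega}A_n,\qquad L=\{a,b,z_0,z_1,\dots\}.
\]
The set $L$ is infinite, and $a\le l\le b$ for all $l\in L$.

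We check $\mathrm{(C)}$. Let $p$ have coefficients in $A_n$ and let $c=p(z_n,\dots,z_n)\in A_n$. The functions $c$, $p(a,\dots,a)$ and $p(b,\dots,b)$ lie in $A_n$, so they do not depend on $s(n)$. The first agrees with the second where $s(n)=0$, and with the third where $s(n)=1$. Hence all three are equal. For $l_1,\dots,l_r\in L$ we obtain
\[
c=p(a,\dots,a)\le p(l_1,\dots,l_r)\le p(b,\dots,b)=c,
\]
as required.

In the topology given by Proposition~\ref{p:top}, every open set that meets $L$ contains all but finitely many of the points $z_n$. Since $L$ is a $T_1$ space, its topology is cofinite.
\end{proof}

\section{The Hausdorff axiom in varieties}\label{sec:haus}

\begin{theorem}\label{t:mod}
A variety is congruence modular if and only if all its $2$-step Hausdorff topological algebras are Hausdorff.
\end{theorem}
\begin{proof}
A $2$-step Hausdorff topological algebra is $T_1$, and so it is almost topological. Apply Propositions~\ref{p:mod} and~\ref{p:nonmod}.
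\end{proof}

\begin{theorem}\label{t:perm}
For a variety $\cV$, the following are equivalent:
\begin{enumerate}
\item $\cV$ is $k$-permutable for some $k$;
\item every $T_1$ topological algebra in $\cV$ is $j$-step Hausdorff for some $j$;
\item no $T_1$ topological algebra in $\cV$ has an infinite subspace with the cofinite topology.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{p:perm} gives (1)$\Rightarrow$(2), and Proposition~\ref{p:nonperm} gives (3)$\Rightarrow$(1).

(2)$\Rightarrow$(3). Let $L$ be an infinite subspace with the cofinite topology, and let $a\in L$. For every neighborhood $U$ of $a$, the set $U\cap L$ is dense in $L$. By induction, $L\subset E_j(a)$ for all $j$, which contradicts (2).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
For a variety $\cV$, the following are equivalent:
\begin{enumerate}
\item $\cV$ is congruence modular and $k$-permutable for some $k$;
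\item every $T_0$ topological algebra in $\cV$ is Hausdorff;
\item every almost topological algebra in $\cV$ is Hausdorff;
\item every $T_1$ topological algebra in $\cV$ is Hausdorff;
\item in every first countable $T_1$ topological algebra in $\cV$, a sequence has at most one limit.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{p:perm} and~\ref{p:mod} give (1)$\Rightarrow$(3). The implications (3)$\Rightarrow$(4), (2)$\Rightarrow$(4) and (4)$\Rightarrow$(5) are immediate.

(1)$\Rightarrow$(2). This is the theorem of Kearnes and Sequeira \cite{KS2002}. Since (1) implies (4), it is enough to recall Gumm's argument \cite{Gumm1984} that a $T_0$ topological algebra in $\cV$ is $T_1$. Write $x\le y$ if $x\in\cl{\{y\}}$. This partial order is preserved by continuous mappings. If $a\le b$, then
\[
b=h_1(b,a,a)\le h_1(b,b,a)=h_2(b,a,a)\le\dots\le h_{k-1}(b,b,a)=a,
\]
so $a=b$.

(5)$\Rightarrow$(1). By Proposition~\ref{p:nonmod}, $\cV$ is congruence modular. In a cofinite space an injective sequence converges to every point. So, by Proposition~\ref{p:nonperm}, $\cV$ is $k$-permutable for some $k$.
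\end{proof}

The algebras constructed in Section~\ref{sec:seq} are countably generated. In a countable signature they are therefore countable, and we obtain the following.

\begin{cor}
If a variety of countable signature contains a non-Hausdorff $T_0$ topological algebra, then it contains a non-Hausdorff $T_1$ topological algebra that is countable and has a countable base.
\end{cor}

\section{Regularity in varieties}\label{sec:reg}

Let $F$ be the free algebra of a variety $\cV$ on the generators $u,x,v_1,v_2,\dots$, and let $F_k=\Sg\{u,x,v_1,\dots,v_k\}$ for $k\in\omega$. Let $\rho_k:F\to F_k$ be the homomorphism that is the identity on $F_k$ and sends $v_i$ to $x$ for $i>k$. Define subalgebras $S_k\subset F_k$ by
\[
S_0=\Sg\{u\},\qquad
S_k=\Sg\bigl(\{v_k\}\cup\{w\in F_k:\rho_{k-1}(w)\in S_{k-1}\}\bigr).
\]
Note that $S_{k-1}\subset S_k$. We say that $\cV$ has \emph{property $\mathrm{(P}_k)$} if $x\in S_k$.

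Written out, $\mathrm{(P}_k)$ asserts the existence of finitely many terms that satisfy finitely many identities. For example, $\mathrm{(P}_1)$ says that there are terms $t$, $w_1,\dots,w_m$ and $s_1,\dots,s_m$ such that $\cV$ satisfies
\[
w_i(u,x,x)=s_i(u),\qquad t\bigl(v,w_1(u,x,v),\dots,w_m(u,x,v)\bigr)=x.
\]
If $u$ does not occur in these terms, we get the identities of Bourn and Janelidze for protomodular varieties \cite{BJ2003}. So the next proposition extends the regularity theorem of \cite{BC2006}.

\begin{proposition}\label{p:reg1}
If $\cV$ has property $\mathrm{(P}_k)$ for some $k$, then every $T_0$ topological algebra $X$ in $\cV$ is regular.
\end{proposition}
\begin{proof}
Fix $a\in X$. For an open set $V\ni a$ and a point $b\in\cl V$, the sets $W\cap V$, where $W$ is a neighborhood of $b$, generate a proper filter $\cF_{b,V}$ on $X$. Its Fubini powers $\cF^k_{b,V}$ are proper filters on $X^k$. Here $\cF^0_{b,V}$ is the only proper filter on the one-point set $X^0$, and $M\subset X^k$ belongs to $\cF^k_{b,V}$ if
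\[
\bigl\{\bar c\in X^{k-1}:\{c\in X:(\bar c,c)\in M\}\in\cF_{b,V}\bigr\}\in\cF^{k-1}_{b,V}.
\]

Each $w\in F_k$ defines a continuous term operation $w(u,x,v_1,\dots,v_k)$ on $X$. Call $w$ \emph{$k$-good} if, for every open set $O\ni w(a,\dots,a)$, there is an open set $V_0\ni a$ such that
\[
\{\bar c\in X^k:w(a,b,\bar c)\in O\}\in\cF^k_{b,V}
\]
whenever $V$ is open, $a\in V\subset V_0$ and $b\in\cl V$.

\begin{claim}
All elements of $S_k$ are $k$-good.
\end{claim}
\begin{proof}
The $k$-good elements are closed under the operations of $F_k$. Indeed, let $w=f(w_1,\dots,w_r)$, where $f$ is an operation and the $w_i$ are $k$-good. Given $O$, choose open sets $O_i\ni w_i(a,\dots,a)$ with $f(O_1\times\dots\times O_r)\subset O$, and intersect the sets $V_0$ that correspond to the pairs $w_i,O_i$.

It remains to consider the generators of $S_k$, and we use induction on $k$. The element $u$ is $0$-good. Let $k\ge1$. The element $v_k$ is $k$-good, with $V_0=O$. Suppose that $w\in F_k$ and $w'=\rho_{k-1}(w)\in S_{k-1}$. Then $w'$ is $(k-1)$-good, and
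\[
w'(a,b,\bar c)=w(a,b,\bar c,b)\quad\text{for }b\in X,\ \bar c\in X^{k-1}.
\]
In particular, $w'(a,\dots,a)=w(a,\dots,a)$. If $O$ is open and $w'(a,b,\bar c)\in O$, then $\{c:w(a,b,\bar c,c)\in O\}$ is a neighborhood of $b$, and so it belongs to $\cF_{b,V}$. Hence a set $V_0$ that works for $w'$ and $O$ also works for $w$ and $O$.
\end{proof}

By the claim, $x$ is $k$-good for some $k$. Let $O\ni a$ be open, take the corresponding $V_0$, and let $b\in\cl{V_0}$. Then the set $\{\bar c\in X^k:b\in O\}$ belongs to a proper filter, so it is nonempty and $b\in O$. Thus $\cl{V_0}\subset O$. A $T_0$ space in which every point has a base of closed neighborhoods is regular.
\end{proof}

The next proof uses the standard restricted product topology.

\begin{proposition}\label{p:reg2}
If a $T_0$ topological algebra $X$ in $\cV$ has an open subalgebra $S$ that is not closed, then $\cV$ contains a $T_0$ topological algebra that is not regular.
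\end{proposition}
\begin{proof}
Let $Y$ be the subalgebra of $X^\omega$ consisting of the sequences with all but finitely many coordinates in $S$. As a base for $Y$, take the sets $\prod_{i\in\omega}O_i$, where each $O_i$ is open in $X$ and $O_i=S$ for all but finitely many $i$. This topology is finer than the product topology, so $Y$ is $T_0$.

Let $f$ be an operation and let $f(y^1,\dots,y^r)$ lie in a basic set $\prod_iO_i$. For all but finitely many $i$, we have $O_i=S$ and $y^1(i),\dots,y^r(i)\in S$. In these coordinates we use the inclusion $f(S^r)\subset S$, and in the others the continuity of $f$ on $X$. This gives basic neighborhoods of $y^1,\dots,y^r$ whose product is mapped into $\prod_iO_i$. So $Y$ is a topological algebra.

Choose $a\in S$ and $b\in\cl S\setminus S$. The set $S^\omega$ is an open neighborhood of $\bar a=(a,a,\dots)$. Let $V=\prod_iO_i$ be any basic neighborhood of $\bar a$, and choose $i$ with $O_i=S$. If we replace the $i$th coordinate of $\bar a$ by $b$, we get a point of $\cl V\setminus S^\omega$. Hence $Y$ is not regular.
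\end{proof}

\begin{theorem}\label{t:reg}
For a variety $\cV$, the following are equivalent:
\begin{enumerate}
\item every $T_0$ topological algebra in $\cV$ is regular;
\item in every $T_0$ topological algebra in $\cV$, all open subalgebras are closed;
\item $\cV$ has property $\mathrm{(P}_k)$ for some $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions~\ref{p:reg1} and~\ref{p:reg2} give (3)$\Rightarrow$(1)$\Rightarrow$(2).

(2)$\Rightarrow$(3). Since $\rho_k=\rho_k\circ\rho_{k+1}$, the kernels of the homomorphisms $\rho_k$ form a decreasing sequence of congruences of $F$. Their intersection is the equality relation, because $F=\bigcup_kF_k$. The classes of these congruences form a base of a Hausdorff topology in which $F$ is a topological algebra and $(v_k)$ converges to $x$.

The subalgebra $S=\bigcup_kS_k$ is open. Indeed, let $w\in S_k$ and let $w'\in F$ satisfy $\rho_k(w')=\rho_k(w)=w$. We have $\rho_{m-1}(\rho_m(w'))=\rho_{m-1}(w')$, so induction gives $\rho_m(w')\in S_m$ for all $m\ge k$. For large $m$ this means that $w'\in S_m$.

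By (2), $S$ is closed. It contains every $v_k$, and hence it contains $x$.
\end{proof}

Combining Theorems~\ref{t:main} and~\ref{t:reg}, we get a purely algebraic consequence.

\begin{cor}
A variety that has property $\mathrm{(P}_k)$ for some $k$ is congruence modular and $m$-permutable for some $m$.
\end{cor}

\begin{question}
Let a variety $\cV$ satisfy $T_0\Rightarrow T_3$.
\begin{enumerate}
\item Must $\cV$ have property $\mathrm{(P}_1)$?
\item Must $\cV$ have a Mal'tsev term?
\end{enumerate}
\end{question}

\begin{thebibliography}{99}

\bibitem{Bentz1999}
W. Bentz, Topological implications in varieties, Algebra Universalis 42 (1999), 9--16.

\bibitem{Bentz2006}
W. Bentz, A characterization of Hausdorff separation for a special class of varieties, Algebra Universalis 55 (2006), 259--276.

\bibitem{BC2006}
F. Borceux, M. M. Clementino, Topological protomodular algebras, Topology Appl. 153 (2006), 3085--3100.

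\bibitem{BJ2003}
D. Bourn, G. Janelidze, Characterization of protomodular varieties of universal algebras, Theory Appl. Categ. 11 (2003), 143--147.

\bibitem{Coleman1996}
J. P. Coleman, Separation in topological algebras, Algebra Universalis 35 (1996), 72--84.

\bibitem{Coleman1997}
J. P. Coleman, Topological equivalents to $n$-permutability, Algebra Universalis 38 (1997), 200--209.

\bibitem{Day1969}
A. Day, A characterization of modularity for congruence lattices of algebras, Canad. Math. Bull. 12 (1969), 167--173.

\bibitem{Gumm1981}
H. P. Gumm, Congruence modularity is permutability composed with distributivity, Arch. Math. (Basel) 36 (1981), 569--576.

\bibitem{Gumm1983}
H. P. Gumm, Geometrical methods in congruence modular algebras, Mem. Amer. Math. Soc. 45 (1983), no. 286.

\bibitem{Gumm1984}
H. P. Gumm, Topological implications in $n$-permutable varieties, Algebra Universalis 19 (1984), 319--321.

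\bibitem{HM1973}
J. Hagemann, A. Mitschke, On $n$-permutable congruences, Algebra Universalis 3 (1973), 8--12.

\bibitem{KS2002}
K. A. Kearnes, L. Sequeira, Hausdorff properties of topological algebras, Algebra Universalis 47 (2002), 343--366.

\bibitem{PZ1999}
I. Protasov, E. Zelenyuk, Topologies on Groups Determined by Sequences, VNTL Publishers, Lviv, 1999.

\bibitem{Reznichenko2023}
E. Reznichenko, Almost paratopological groups, arXiv:2306.06241 (2023).

\bibitem{Taylor1977}
W. Taylor, Varieties of topological algebras, J. Austral. Math. Soc. Ser. A 23 (1977), 207--241.

\end{thebibliography}

\end{document}
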